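\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremzero}{Theorem 0}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}

\title{Sharp bounds on the convergence radius of the Mayer series\\ for stable pair potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the convergence radius of the Mayer series in terms of the stability constant and the sizes of the repulsive and attractive parts of the pair potential. The bound is optimal over the whole range of these three parameters, up to a factor depending only on the dimension, and it improves the Procacci--Yuhjtman bound by an unbounded factor. When the attraction is weak we obtain the exact optimal bound: the series converges in the disc that Groeneveld's theorem gives for the repulsive part alone. The proofs use an exploration of physical clusters and a recursion that retains the cancellation between attractive and repulsive bonds.
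\end{abstract}

\section{Introduction}

The Mayer series expands the pressure of a classical gas in powers of the activity. No phase transition occurs inside its disc of convergence, so one wants the largest disc that can be guaranteed from a few numbers attached to the pair potential. For repulsive potentials the answer goes back to Groeneveld \cite{Gr}. The radius is at least $1/(eC_+)$, where $C_+$ is the excluded volume, and the constant $1/e$ cannot be improved.

Penrose \cite{Pe} and Ruelle \cite{Ru} proved convergence for all stable and tempered potentials. Tree-graph identities gave better bounds for subclasses \cite{BF,Ba,dLPY}. Procacci and Yuhjtman \cite{PY} (see also \cite{Ue}) then obtained the general bound $1/(e^{\beta B+1}(C_++C_-))$, where $B$ is the stability constant and $C_-$ measures the attraction. They asked whether it can be improved in general.

Their bound adds the attraction to the repulsion and multiplies both by $e^{\beta B}$. We show that the true dependence is different. In the worst case the inverse radius is of order
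\[
C_++e^{\beta B}\sqrt{AC_+},
\]
where $A\le\min\{C_+,C_-\}$ is an explicit measure of the attraction. Moreover, a sufficiently weak attraction costs nothing, in the sense that Groeneveld's bound remains valid.

We group the particles into physical clusters, joined by attractive bonds only \cite{Hi,CDF}. Distinct clusters repel each other. This lets us use a version of the recursion of Michelen and Perkins \cite{MP} for potentials that are merely stable. Two further ingredients are needed. The first is an estimate of the cluster weights, obtained by testing stability on random packings of small clusters. The second is a geometric observation about the recursion: at the complex activities where the repulsion is most harmful, the leading attractive term pushes in the opposite direction.

Section \ref{sec:res} describes the model and states the results. The cluster estimate, Proposition \ref{pro}, is proved in Section \ref{sec:pro}. The lower bounds on the radius are proved in Section \ref{sec:low} and their optimality in Section \ref{sec:opt}. Section \ref{sec:end} compares them with other work and says what remains open.

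\section{Model and Results}\label{sec:res}

\subsection{Model}

Let $V:\R^d\to\R\cup\{+\infty\}$ be even and measurable, and write $V=V_+-V_-$ with $V_\pm=\max\{\pm V,0\}$. The energy of $X=(x_1,\dots,x_n)$ is $U(X)=\sum_{i<j}V(x_i-x_j)$. For a bounded measurable $\La\subset\R^d$ of positive volume, the partition function and the Mayer series are
\[
\Xi_\La(\lambda)=\sum_{n\ge0}\frac{\lambda^n}{n!}\int_{\La^n}e^{-\beta U(X)}\,dX,
\qquad
\frac1{|\La|}\log\Xi_\La(\lambda)=\sum_{n\ge1}C_n(\beta,\La)\lambda^n .
\]
Let $R_\La$ be the convergence radius of the Mayer series, and let $R=\inf_\La R_\La$.

\begin{definition}
$V$ is \emph{stable with constant} $B\ge0$ if $U(x_1,\dots,x_n)\ge-Bn$ for all $n$ and all $x_1,\dots,x_n$. It is \emph{tempered} if $|V|$ is integrable outside some ball.
\end{definition}

Taking $n=2$ gives $V_-\le2B$. We put
\begin{equation}\label{par}
C_\pm=\int_{\R^d}\bigl(1-e^{-\beta V_\pm(x)}\bigr)\,dx,\qquad
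\hat C=C_++C_-,\qquad
A=\frac{\beta}{1+2\beta B}\int_{\R^d}V_-(x)\,dx .
\end{equation}

\begin{theoremzero}[Procacci--Yuhjtman \cite{PY}]
If $V$ is tempered and stable with constant $B$, then $|C_n(\beta,\La)|\le e^{\beta Bn}n^{n-2}\hat C^{\,n-1}/n!$. Hence
\[
R\ge R_{\rm PY}:=\frac1{e^{\beta B+1}\hat C}.
\]
\end{theoremzero}

\subsection{Results}

Throughout we assume only that $V$ is stable and that $0<C_+<\infty$. Tempered potentials have $C_+<\infty$, and the case $C_+=0$ is trivial. Proposition \ref{pro} below shows that $V_-$ is automatically integrable and that $A\le\min\{C_+,C_-\}$.

\begin{theorem}\label{main}
Let $V$ be stable with constant $B$, and let $r$ be any of the numbers
\begin{align}
r_1&=\frac1{eC_++42\,e^{\beta B}\sqrt{AC_+}},\label{r1}\\
r_2&=\min\Bigl\{\frac1{eC_+},\ \frac1{10\,e^{3\beta B+1}C_-}\Bigr\},\label{r2}\\
r_3&=R_{\rm PY}\,\exp\Bigl((1-e^{-\beta B})\,\frac{C_+}{\hat C}\,e^{-C_-/\hat C}\Bigr).\label{r3}
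\end{align}
Then for every $\La$ the function $\Xi_\La$ has no zeros in the disc $|\lambda|<r$, and
\[
|C_n(\beta,\La)|\le\frac1{n\,C_+\,r^{n}}\qquad(n\ge1).
\]
Thus $R\ge\max\{r_1,r_2,r_3\}$. In particular,
\begin{equation}\label{exact}
R\ge\frac1{eC_+}\qquad\text{whenever}\qquad 10\,e^{3\beta B}C_-\le C_+ .
\end{equation}
\end{theorem}

The next theorem shows that $r_1$ has the optimal order and that \eqref{exact} has the optimal constant. Let $\overline R$ be the upper limit of $R_\La$ along growing cubes. Since $R\le\overline R$, upper bounds on $\overline R$ are the stronger statement, and they are not caused by small or irregular domains.

\begin{theorem}\label{opt}
Let $\beta=1$, $b\ge0$ and $0<a\le c$. Let $\mathcal V$ be the class of potentials on $\R^d$ that are stable with constant $B=b$ and have $C_+\le c$ and $A\le a$. Then
\[
\frac1{ec+42\,e^b\sqrt{ac}}\ \le\ \inf_{\mathcal V}R\ \le\ \inf_{\mathcal V}\overline R\ \le\ \min\Bigl\{\frac1{ec},\ \frac{2^{d+3}}{e^b\sqrt{ac}}\Bigr\}.
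\]
The same holds if the condition $A\le a$ is replaced by $C_-\le a$. If $10\,e^{3b}(1+2b)a\le c$, both infima equal $1/(ec)$.
\end{theorem}

Theorem \ref{main} also gives a bound that depends on the attraction only through $B$.

\begin{corollary}\label{cor}
We always have $R\ge1/(17\,e^{\beta B+1}C_+)$. If $13\,C_-\le C_+$, then $R\ge1/(e^{\beta B+1}C_+)$.
\end{corollary}

\begin{remark}
We have $r_3>R_{\rm PY}$ as soon as $B>0$, so Theorem \ref{main} strictly improves the radius in Theorem 0 for every potential with an attractive part. Furthermore,
\[
\frac{r_1}{R_{\rm PY}}\ge\frac{C_++C_-}{e^{-\beta B}C_++16\sqrt{AC_+}} .
\]
This ratio diverges in two opposite regimes. One is $C_-/C_+\to\infty$, as for the Lennard-Jones gas at low temperature. The other is $C_-/C_+\to0$ with $\beta B\to\infty$, as for hard spheres with a deep and narrow well.
\end{remark}

\begin{remark}
As $\beta\to0$ we have $C_\pm/\beta\to\int V_\pm$. So \eqref{exact} applies at all sufficiently high temperatures whenever $\int V_+>10\int V_-$. This includes the Lennard-Jones potential and every potential with a hard core.
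\end{remark}

Our main technical tool concerns the weight of a physical cluster. Let $\mathcal G_n$ and $\mathcal T_n$ be the sets of connected graphs and of trees on $[n]=\{1,\dots,n\}$. Define
\begin{gather*}
w(X)=e^{-\beta\sum_{i<j}V_+(x_i-x_j)}\sum_{g\in\mathcal G_n}\prod_{\{i,j\}\in g}\bigl(e^{\beta V_-(x_i-x_j)}-1\bigr),\\
W_n=\frac1{(n-1)!}\int w(0,x_2,\dots,x_n)\,dx_2\cdots dx_n ,
\end{gather*}
so that $w\ge0$ and $W_1=1$.

\begin{proposition}\label{pro}
If $V$ is stable with constant $B$, then $A\le\min\{C_+,C_-\}$ and
\[
W_n\le\frac{\bigl(15\,e^{\beta B+1}\sqrt{AC_+}\bigr)^n}{8e^2n^3\,C_+}\qquad(n\ge2).
\]
\end{proposition}

\section{Proof of Proposition \ref{pro}}\label{sec:pro}

From now on we absorb $\beta$ into $V$ and $B$, and write $C=C_+$ and $J=V_-$. For an edge $\omega=\{i,j\}$ let $J_\omega=J(x_i-x_j)$ and $\pi_\omega=1-e^{-J_\omega}$. Open the edges independently with probabilities $\pi_\omega$. Then
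\begin{equation}\label{perc}
w(X)=e^{-U(X)}\,\mathbb P(\text{the open edges connect }[n]).
\end{equation}
Stability, the union bound and Cayley's formula give
\begin{equation}\label{tree}
w(X)\le e^{Bn}\sum_{\tau\in\mathcal T_n}\prod_{\omega\in\tau}\pi_\omega,
\qquad
W_n\le e^{Bn}\,\frac{n^{n-1}}{n!}\,C_-^{n-1}.
\end{equation}

To do better we use the \emph{excess energy} $H(S)=U(S)+B|S|\ge0$ of small configurations $S$. Put
\[
u_k=\inf\{H(S):1\le|S|\le k\},\qquad
\frac1{L_k}=\int_0^1e^{-su_k}\,ds,\qquad
m_k=\int_{\R^d}\min\{1,J/L_k\}\,dx .
\]
Note that $u_1=B$. We will see that a cluster of $k$ particles cannot have small excess energy unless the attraction is weak outside a set of volume $k^2C$.

\subsection{Stability limits the attraction}

We test stability on Mat\'ern's second process, also known as ghost random sequential addition \cite{TS}, in a version with random deletion as in \cite{TBB}.

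\begin{lemma}\label{mat}
Let $v:\R^d\to[0,\infty]$ and $j:\R^d\to[0,\infty)$ be even and measurable, with $j$ bounded and $\gamma:=\int(1-e^{-v})\in(0,\infty)$. If $v-j$ is stable with constant $u$, then $\int je^{-v}\le(1+2u)\gamma$.
\end{lemma}

\begin{proof}
Let $\zeta=1-e^{-v}$ and $\gamma_2=\int\zeta^2\le\gamma$. Take a Poisson process of unit intensity on $\R^d\times(0,\infty)$. Independently for each pair of its points $(x,s)$, $(x',s')$ with $s<s'$, the first deletes the second with probability $\zeta(x-x')$. Deleted points can still delete others.

The positions of the surviving points form a stationary process of density $\int_0^\infty e^{-s\gamma}ds=1/\gamma$. Its two-point density at separation $x$ is
\[
\rho_2(x)=2e^{-v(x)}\int_{0<s<s'}e^{-s(2\gamma-\zeta*\zeta(x))}e^{-(s'-s)\gamma}\,ds\,ds'
=\frac{e^{-v(x)}}{\gamma\,\bigl(\gamma-\frac12\zeta*\zeta(x)\bigr)} .
\]
We have $0\le\zeta*\zeta\le\gamma_2$. Also $ve^{-v}=-(1-\zeta)\log(1-\zeta)\le\zeta-\zeta^2/2$, where $ve^{-v}=0$ if $v=\infty$. Therefore
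\[
\rho_2\ge\frac{e^{-v}}{\gamma^2},\qquad
\int\rho_2\,v\le\frac{\gamma-\gamma_2/2}{\gamma(\gamma-\gamma_2/2)}=\frac1\gamma .
\]
Apply stability to the survivors in a cube, take expectations, divide by the volume and let the cube grow. This gives $\int\rho_2\,j\le\int\rho_2\,v+2u/\gamma$, and the lemma follows.
\end{proof}

\begin{lemma}\label{mk}
We have $A\le\min\{C,C_-\}$, $\ m_1\le\frac73A$, and $m_k\le(k^2+\frac43)C$ for all $k$.
\end{lemma}

\begin{proof}
Lemma \ref{mat} with $v=V_+$ and $j=J$ gives $A\le C$. Since $J\le2B$, we have $J/(1+2B)\le J/(1+J)\le1-e^{-J}$, and so $A\le C_-$.

For $u\ge0$, the power series of $e^u$ gives $e^u(1-u/3)\le1+\frac23u+\frac16u^2$. Hence $e^u(1-u/3)\le1+2u$ for $u\le3$, and this is trivial for $u>3$. Rearranging,
\begin{equation}\label{73}
(1+2u_k)/L_k\le7/3 .
\end{equation}
In particular $m_1\le L_1^{-1}\int J\le\frac73A$.

Now let $S=(y_1,\dots,y_l)$, with $l\le k$ and $H(S)<\infty$. Put
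\[
v(x)=\sum_{p,q=1}^lV_+(x+y_p-y_q),\qquad j(x)=\sum_{p,q=1}^lJ(x+y_p-y_q).
\]
The union of the translates $S+x_1,\dots,S+x_N$ has excess energy $NH(S)+\sum_{i<i'}(v-j)(x_i-x_{i'})$. So $v-j$ is stable with constant $H(S)$. Also $C\le\gamma\le l^2C$. By Lemma \ref{mat}, for one of the $l^2$ vectors $z=y_p-y_q$,
\[
\int J(x+z)\,e^{-v(x)}\,dx\le(1+2H(S))\,C .
\]
Where $J(x+z)>0$, the corresponding term of $v(x)$ vanishes. The integral of $1-e^{-v}$ over this set is therefore at most $(l^2-1)C$. On the same set,
\[
\min\{1,J(x+z)/L_k\}\le1-e^{-v(x)}+e^{-v(x)}J(x+z)/L_k .
\]
Hence $m_k\le(k^2-1)C+(1+2H(S))C/L_k$. Let $H(S)$ tend to $u_k$ and use \eqref{73}.
\end{proof}

\subsection{Exploring a cluster from its smallest block}

We build spanning trees by a variant of Bor\r{u}vka's algorithm. Start from the partition of $[n]$ into singletons. At step $i=1,\dots,n-1$ let $Q_i$ be the smallest block, ties being broken by the least label, and let $k_i=|Q_i|$. Choose an edge $\omega_i$ \emph{leaving} $Q_i$, that is, with exactly one end in $Q_i$, and merge the two blocks it joins. We call $h=(\omega_1,\dots,\omega_{n-1})$ a \emph{history}. Its edges form a tree, and it determines the sets $Q_i$.

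The next lemma applies stability block by block at each time, as in \cite{BF,Ba}.

\begin{lemma}\label{hist}
For every $X\in\R^{dn}$,
\[
w(X)\le e^{Bn}\sum_h\prod_{i=1}^{n-1}\min\{1,J_{\omega_i}/L_{k_i}\}.
\]
\end{lemma}

\begin{proof}
We may assume $U(X)<\infty$. Give the edges independent exponential clocks $\theta_\omega$ of rates $J_\omega$, and declare $\omega$ open if $\theta_\omega\le1$. On the event that the open edges connect $[n]$, select a history as follows. If some edge leaving $Q_i$ has $J_\omega>L_{k_i}$, let $\omega_i$ be the first such edge in lexicographic order and put $s_i=0$. Otherwise let $\omega_i$ be the edge leaving $Q_i$ with the earliest clock and put $s_i=\theta_{\omega_i}$. In both cases $s_i\le1$.

Fix $h$. The steps of the second kind form the set $I=\{i:J_{\omega_i}\le L_{k_i}\}$. Let
\[
s^*_\omega=\max\{s_i:\ \omega\text{ leaves }Q_i\}.
\]
If $h$ is selected, then $\theta_\omega\ge s^*_\omega$ for every edge, and $s^*_{\omega_i}=s_i$ for $i\in I$. So the probability of selecting $h$ is at most
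\begin{equation}\label{ph}
\int_{[0,1]^I}\exp\Bigl(-\sum_\omega J_\omega s^*_\omega\Bigr)\prod_{i\in I}J_{\omega_i}\,ds_i .
\end{equation}

We claim that for all $s_1,\dots,s_{n-1}\in[0,1]$,
\begin{equation}\label{en}
H(X)+\sum_\omega J_\omega s^*_\omega\ \ge\ \sum_is_i\,u_{k_i}.
\end{equation}
Fix $s\in(0,1)$. Partition $[n]$ into classes, two vertices being equivalent if no $Q_i$ with $s_i>s$ separates them. An edge joins two different classes exactly when $s^*_\omega>s$. Since $V+J\ge0$,
\[
H(X)+\sum_{\omega:\,s^*_\omega>s}J_\omega\ \ge\ \sum_{\text{classes }S}H(S).
\]

Give each block of the construction a root. A singleton is its own root, and at step $i$ the merged block keeps the root of the block other than $Q_i$. After step $i$ no vertex of $Q_i$ is a root, so the root of $Q_l$ lies outside $Q_i$ for $l>i$. If $s_i>s$, the class containing the root of $Q_i$ is a subset of $Q_i$. These classes are therefore distinct for different $i$, and
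\[
\sum_SH(S)\ge\sum_{i:\,s_i>s}u_{k_i}.
\]
Integrating over $s$ proves \eqref{en}.

Multiply \eqref{ph} by $e^{-U(X)}=e^{Bn-H(X)}$ and use \eqref{en}. The result is at most $e^{Bn}\prod_{i\in I}J_{\omega_i}/L_{k_i}$. Summing over $h$ and using \eqref{perc} gives the lemma.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{pro}}

The edges of a history form a tree, so integrating Lemma \ref{hist} gives
\[
(n-1)!\,W_n\le e^{Bn}\sum_h\prod_im_{k_i}.
\]
We have $k_i=1$ as long as a singleton remains, and each step removes at most two singletons. So at least $n/2$ steps have $k_i=1$. By Lemma \ref{mk},
\[
\prod_im_{k_i}\le(A/C)^{n/2}\,C^{n-1}\prod_i\bigl(k_i^2+\tfrac43\bigr).
\]

Let $\psi(k)=8k^3+7k$. Comparing coefficients gives $k(k^2+\frac43)\psi(2k)\le\psi(k)^2$. The function $\log\psi$ is concave on $[1,\infty)$, so $\psi(k+k')/\psi(k')$ decreases in $k'$. Therefore
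\[
k\bigl(k^2+\tfrac43\bigr)\le\frac{\psi(k)\psi(k')}{\psi(k+k')}\qquad(1\le k\le k').
\]
Along a history these bounds telescope to $\prod_ik_i(k_i^2+\frac43)\le15^n/\psi(n)$. There are $k_i(n-k_i)$ choices at step $i$, so $\sum_h\prod_i[k_i(n-k_i)]^{-1}=1$. Hence
\[
\sum_h\prod_i\bigl(k_i^2+\tfrac43\bigr)\le\frac{(n-1)^{n-1}\,15^n}{8n^3}.
\]
Finally $(n-1)^{n-1}/(n-1)!\le e^{n-2}$ for $n\ge2$. This proves the proposition. \qed

\section{Proof of Theorem \ref{main}}\label{sec:low}

\subsection{The recursion}

Fix $\La$. For measurable $f:\La\to[0,1]$ and $x\in\La$, let
\begin{align*}
Z(f)&=\sum_{n\ge0}\frac{\lambda^n}{n!}\int_{\La^n}e^{-U(y_1,\dots,y_n)}\prod_if(y_i)\,dy_i,\\
N(f,x)&=\sum_{n\ge0}\frac{\lambda^n}{n!}\int_{\La^n}e^{-U(x,y_1,\dots,y_n)}\prod_if(y_i)\,dy_i .
\end{align*}
By stability these are entire in $\lambda$, and bounded on compact sets uniformly in $f$ and $x$. Put $\kappa(f,x)=N(f,x)/Z(f)$. For a configuration $X$ let $f^X=f\prod_{x\in X}e^{-V_+(\cdot-x)}$, which again takes values in $[0,1]$.

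Write $e^{-V}=e^{-V_+}(1+(e^J-1))$, expand the product over pairs, and separate the connected component of $x_1$. With $X=(x_1,\dots,x_n)$ this gives the absolutely convergent series
\begin{equation}\label{rec}
N(f,x_1)=\sum_{n\ge1}\frac{\lambda^{n-1}}{(n-1)!}\int_{\La^{n-1}}w(X)\,Z(f^X)\prod_{i=2}^nf(x_i)\,dx_i .
\end{equation}
Along a segment $f_s=f_0+s(f_1-f_0)$ we have
\begin{equation}\label{der}
\frac d{ds}Z(f_s)=\lambda\int_\La(f_1-f_0)(y)\,N(f_s,y)\,dy .
\end{equation}

Suppose that $Z(f)\ne0$ for all $f$. Taking $f_0=f$ and $f_1=f^x$ in \eqref{der} gives $Z(f^x)/Z(f)=e^{\phi(f,x)}$, where
\begin{equation}\label{phi}
\phi(f,x)=-\lambda\int_0^1ds\int_\La\bigl(1-e^{-V_+(x-y)}\bigr)f(y)\,\kappa(f_s,y)\,dy .
\end{equation}
The ratio $Z(f^X)/Z(f)$ is a product of $|X|$ factors of this form.

Given a compact set $\Omega\subset\mathbb C$ containing $1$, call $\lambda$ \emph{good} if $Z(f)\ne0$ and $\kappa(f,x)\in\Omega$ for all $f$ and $x$. Put $M=\max_{z\in\Omega}|z|$.

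\begin{lemma}\label{cont}
Let $r>0$. Suppose that for each $r'<r$ there is a compact set $\Omega'$ in the interior of $\Omega$ that contains all the values $\kappa(f,x)$ at all good $\lambda$ with $|\lambda|\le r'$. Then every $\lambda$ with $|\lambda|<r$ is good, and $n|C_n(\beta,\La)|\,r^n\le rM$.
\end{lemma}

\begin{proof}
The point $0$ is good. At a good $\lambda$ with $|\lambda|\le r'$, formula \eqref{der} with $f_s=sf$ gives $|Z(f)|\ge e^{-rM|\La|}$. On the disc $|\lambda|\le r'$ the functions $Z$ and $N$ are bounded and Lipschitz, uniformly in $f$ and $x$. So there is $\epsilon>0$ such that every point of this disc within distance $\epsilon$ of a good point of the disc is good. Hence the whole disc is good.

Finally, $\sum_nnC_n\lambda^n=\lambda|\La|^{-1}\int_\La\kappa(1,x)\,dx$ is bounded by $rM$ for $|\lambda|<r$, and Cauchy's estimate applies.
\end{proof}

\subsection{The radii $r_1$ and $r_3$}

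Let $W(y)=\sum_{n\ge1}W_ny^n$. The following criterion is of Koteck\'y--Preiss type \cite{KP}.

\begin{lemma}\label{kp}
If $y>0$ and $C\,W(y)\le\alpha\le1$, then the conclusions of Theorem \ref{main} hold with $r=ye^{-\alpha}$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the closed disc about $0$ of radius $M=\alpha/(Cr)$. Then $M\ge W(y)/r\ge1$. If $\lambda$ is good and $|\lambda|\le r'<r$, then \eqref{phi} gives $|\phi|\le\alpha':=\alpha r'/r<\alpha$. By \eqref{rec},
\[
|\kappa(f,x)|\le\sum_{n\ge1}W_n|\lambda|^{n-1}e^{n\alpha'}\le e^{\alpha'}\,\frac{W(y)}y\le e^{\alpha'-\alpha}M .
\]
Lemma \ref{cont} applies, and $rM\le1/C$.
\end{proof}

For $r_1$, put $\xi=eCr_1\in(0,1]$, so that $42\,e^Br_1\sqrt{AC}=1-\xi$. Take $\alpha=\xi+(1-\xi)/100$ and $y=r_1e^\alpha$. Since $15e^{1.01}<42$,
\[
q:=15\,e^{B+1}y\sqrt{AC}\le e^\xi(1-\xi)\le1 .
\]
Proposition \ref{pro} then gives
\[
C\,W(y)\le\xi e^{\alpha-1}+\frac q{8e^2}\sum_{n\ge2}n^{-3}\le\xi+\frac{e(1-\xi)}{290}\le\alpha .
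\]

For $r_3$, put $x=C_-/\hat C$ and $y=e^{-B-x}/\hat C$. We use $W_1=1$, the bound \eqref{tree} for $n\ge2$, and the identity $\sum_{n\ge1}\frac{n^{n-1}}{n!}(xe^{-x})^{n-1}=e^x$ for $0\le x\le1$. They give
\[
C\,W(y)\le Cy\bigl(1+e^B(e^x-1)\bigr)=(1-x)\bigl(1-(1-e^{-B})e^{-x}\bigr)=:\alpha .
\]
Here $\alpha\le1$ and $ye^{-\alpha}=r_3$.

\subsection{The radius $r_2$}

Lemma \ref{kp} cannot reach the radius $1/(eC)$ when $C_->0$, because then $W(y)>y$. We have to keep track of phases. Let $K$ be the closed convex hull of $\{0\}\cup\{e^{z-1}:|z|\le1\}$. It lies in the closed unit disc.

\begin{lemma}\label{geo}
If $\sigma\in K$, $|\ell|\le1/7$ and $|\arg\ell|\le4/3$, then $|\sigma-\ell|\le1$.
\end{lemma}

\begin{proof}
By convexity it suffices to treat $\sigma=0$, which is trivial, and $\sigma=e^{z-1}$ with $|z|\le1$. In the second case $\sigma=\varrho e^{i\vartheta}$, where $\vartheta=\operatorname{Im}z$ and $\varrho\le e^{-\vartheta^2/2}$. Let $\epsilon=|\ell|$.

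If $\varrho\le5\epsilon$, then $|\sigma-\ell|\le6\epsilon<1$. Otherwise we use $\cos(\vartheta-\arg\ell)\ge\cos\frac43-|\vartheta|\ge\frac15-|\vartheta|$ to get
\[
|\sigma-\ell|^2\le\varrho^2+\epsilon^2+2\varrho\epsilon|\vartheta|-\tfrac25\varrho\epsilon
\le\varrho^2(1+\vartheta^2)+2\epsilon^2-\tfrac25\varrho\epsilon\le1 .\qedhere
\]
\end{proof}

Let $r=r_2$ and $\Omega=\{e^z:|z|\le1\}$, and let $\lambda$ be good with $|\lambda|\le r'<r$. Since $erC\le1$, formula \eqref{phi} shows that for every $f$ and $x$,
\begin{equation}\label{sig}
\phi(f,x)=-\frac\lambda r\,\sigma\quad\text{for some }\sigma\in K .
\end{equation}
In particular $|\phi|\le1$. By \eqref{rec}, $\kappa(f,x_1)=e^{\phi(f,x_1)}(1+\delta)$, where
\begin{equation}\label{del}
\delta=\sum_{n\ge2}\frac{\lambda^{n-1}}{(n-1)!}\int_{\La^{n-1}}w(X)\,\frac{Z(f^X)}{Z(f^{x_1})}\prod_{i=2}^nf(x_i)\,dx_i .
\end{equation}

We charge each cluster to the attractive bonds at $x_1$. For $2\le i\le n$ let
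\[
\Theta_i(X)=\sum_{\tau\in\mathcal T_n:\,\{1,i\}\in\tau}\frac1{\deg_\tau(1)}\prod_{\omega\in\tau}\pi_\omega,
\qquad
\Theta=\sum_{i=2}^n\Theta_i=\sum_{\tau\in\mathcal T_n}\prod_{\omega\in\tau}\pi_\omega .
\]
Put $w_i=w\,\Theta_i/\Theta$, and $w_i=0$ if $\Theta=0$. By \eqref{tree}, $\sum_iw_i=w$ and $0\le w_i\le e^{Bn}\Theta_i$. By symmetry, $\sum_{\tau\ni\{1,2\}}1/\deg_\tau(1)=n^{n-2}/(n-1)$, and we may replace $w$ by $(n-1)w_2$ in \eqref{del}. For $n=2$ we have $w_2=e^{J(x_1-x_2)}-1$. Thus
\[
\delta=\lambda\int_\La f(x_2)\,e^{\phi(f^{x_1},x_2)}\bigl[e^{J(x_1-x_2)}-1+E(x_2)\bigr]\,dx_2,
\]
where
\[
E(x_2)=\sum_{n\ge3}\frac{\lambda^{n-2}}{(n-2)!}\int_{\La^{n-2}}w_2(X)\,\frac{Z(f^X)}{Z(f^{(x_1,x_2)})}\prod_{i=3}^nf(x_i)\,dx_i .
\]

The last ratio has modulus at most $e^{n-2}$. Also $e|\lambda|C_-\le e^{-3B}/10$, and $n\le3(n-2)$ for $n\ge3$. Therefore
\[
|E(x_2)|\le\pi_{\{1,2\}}\sum_{n\ge3}\frac{n^{n-2}}{(n-1)!}\,e^{Bn}\bigl(e|\lambda|C_-\bigr)^{n-2}
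\le\pi_{\{1,2\}}\sum_{n\ge3}\frac{n^{n-2}}{(n-1)!}\,10^{2-n}.
\]
Consecutive terms of the last series have ratio less than $e/10$. So its sum is at most $\frac3{20}+\frac2{75}(1-\frac e{10})^{-1}<\frac15$. Since $1-e^{-J}\le e^J-1$, the square bracket above equals $(e^J-1)(1+\eta)$ with $|\eta|\le1/5$.

Write $\delta=(\lambda/r)\delta_0$. Using $\int(e^J-1)\le e^{2B}C_-$ and $|\phi|\le1$, we get
\[
|\delta_0|\le\tfrac65\,er\,e^{2B}C_-\le0.12,\qquad|\arg\delta_0|\le1+\arcsin\tfrac15 .
\]
The second bound holds because the integrand lies in this sector, which is convex. Now $\log(1+\delta)=(\lambda/r)\ell$ with $\ell=\delta_0\int_0^1(1+s\delta)^{-1}ds$. Hence
\[
|\ell|\le\frac{0.12}{0.88}<\frac17,\qquad|\arg\ell|\le1+\arcsin0.2+\arcsin0.12<\frac43 .
\]

Together with \eqref{sig}, this gives
\[
\kappa(f,x_1)=\exp\Bigl(-\frac\lambda r(\sigma-\ell)\Bigr).
\]
By Lemma \ref{geo}, this value lies in $\Omega'=\{e^z:|z|\le r'/r\}$, a compact subset of the interior of $\Omega$. Lemma \ref{cont} applies, with $rM=er\le1/C$. This completes the proof of Theorem \ref{main}. \qed

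\begin{proof}[Proof of Corollary \ref{cor}]
The first bound follows from \eqref{r1}, since $A\le C$ and $e+42<17e$.

Suppose now that $13\,C_-\le C$. If $e^{2B}\le1.3$, then $r_2\ge1/(e^{B+1}C)$. Otherwise take $y=e^{-B}/C$. By \eqref{tree} and the bound $n^{n-1}/n!\le e^{n-2}$ for $n\ge2$,
\[
C\,W(y)\le e^{-B}+\sum_{n\ge2}e^{n-2}\,13^{1-n}\le\frac1{\sqrt{1.3}}+\frac1{13-e}<1 .
\]
So Lemma \ref{kp} applies with $\alpha=1$.
\end{proof}

\section{Proof of Theorem \ref{opt}}\label{sec:opt}

The lower bounds follow from \eqref{r1} and \eqref{r2}, because $A\le C_-\le(1+2b)A$. For the upper bounds we construct potentials with $C_-\le a$, which covers both versions of the theorem.

Let $p_\La=|\La|^{-1}\log\Xi_\La$ and $r<\overline R$. Along a sequence of growing cubes, $p_\La$ is analytic on $|\lambda|\le r$, and $\operatorname{Re}p_\La(\lambda)\le p_\La(r)$ there. Carath\'eodory's inequality gives $|C_n(\beta,\La)|r^n\le2p_\La(r)$. In the limit,
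\begin{equation}\label{car}
|C_n^\infty|\,r^n\le2\limsup_\La p_\La(r),\qquad
C_n^\infty=\frac1{n!}\int\sum_{g\in\mathcal G_n}\prod_{\{i,j\}\in g}\bigl(e^{-V(x_i-x_j)}-1\bigr)\,dx_2\cdots dx_n .
\end{equation}

\emph{Weak repulsion.} This is the classical example. Let $1-e^{-V}$ equal $\epsilon$ on a centred ball of volume $c/\epsilon$, and $0$ elsewhere. Then $p_\La(r)\le r$. In \eqref{car} each tree contributes $(-c)^{n-1}$, and every other connected graph contributes at most $\epsilon c^{n-1}$ in modulus. Letting $\epsilon\to0$ gives
\[
\inf_{\mathcal V}\overline R\le\frac1c\Bigl(\frac{2\,n!}{n^{n-2}}\Bigr)^{1/(n-1)}
\]
for every $n\ge2$. The right side tends to $1/(ec)$.

\emph{Dimers.} We may assume $e^{2b}a\ge2^{d+2}c$, since otherwise the minimum in the theorem equals $1/(ec)$. Let $Q=(-L,L)^d$ have volume $c$. Choose a measurable set
\[
D\subset(L/4,L/2)\times(-L/2,L/2)^{d-1}\qquad\text{with}\qquad|D|=2^{-d-2}a,
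\]
which is possible because $a\le c$. Let $V=-2b$ on $D\cup(-D)$, $V=+\infty$ on the rest of $Q$, and $V=0$ outside $Q$.

The sets $D-D$ and $D+D$ lie in $Q\setminus(D\cup(-D))$. So in a configuration of finite energy each particle attracts at most one other. Hence $V$ is stable with constant $b$. Also $C_+\le c$ and $C_-\le2|D|\le a$.

A configuration of finite energy consists of single particles $x$ and pairs $\{x,x+z\}$ with $z\in D$. A half-open cell of side $L$ contains at most one of the base points $x$. Thus
\[
\limsup_\La p_\La(r)\le L^{-d}\log\bigl(1+rL^d+r^2e^{2b}|D|L^d\bigr).
\]
By our assumption $e^{2b}|D|\ge c$, and so $C_2^\infty=e^{2b}|D|-c/2\ge e^{2b}|D|/2$. Put $s=re^b\sqrt{|D|L^d}$, and note that $rL^d\le s$. Then \eqref{car} with $n=2$ gives
\[
s^2\le4\log(1+s+s^2)\le8\log(1+s),
\]
which forces $s<4$. Since $|D|L^d=4^{-d-1}ac$, we conclude that $\overline R\le2^{d+3}e^{-b}/\sqrt{ac}$. \qed

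\section{Comparison with recent results and concluding remarks}\label{sec:end}

Basuev's bounds \cite{Ba,dLPY} apply to a class of potentials with a strongly repulsive core. One of them gains a factor of order $\beta\bar B$ at low temperature, but it uses the constant $\bar B=\sup(-U(x_1,\dots,x_n)/(n-1))\ge B$ in the exponent. The two constants can differ when small molecules have nearly the optimal energy per particle, a situation studied in \cite{Ja}. For the dimers of Section \ref{sec:opt} one has $\bar B=2B$. Proposition \ref{pro} controls such molecules of all sizes using only $B$. We have not optimized the constants $42$ and $10$, and for a particular potential the bounds of \cite{dLPY} may be numerically better than ours.

Michelen and Perkins \cite{MP} introduced their recursion to prove analyticity near the positive axis for repulsive potentials. He \cite{He} extended it to locally stable potentials with a hard core. These results concern real activities, and they do not bound the convergence radius. Local stability is needed in \cite{He} because attraction increases the modified activities. In \eqref{rec} the attraction is carried by the weights $w$, and the activities only decrease.

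The natural common strengthening of Theorem 0 and Corollary \ref{cor} is the inequality
\[
R\ge\frac1{e^{\beta B+1}C_+}\qquad\text{for every stable potential.}
\]
We conjecture that it is true, but we have not proved it. By Theorem \ref{opt} its constant would be optimal. Corollary \ref{cor} establishes it when $13\,C_-\le C_+$, and up to a factor $17$ in general. Our argument uses the phase of only one attractive bond in each cluster and bounds the rest in absolute value. When $C_-$ is comparable to $C_+$ and $\beta B$ is small, a proof seems to require cancellations among clusters of all sizes.

\end{document}
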